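\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\Ac}{\mathfrak A}
\newcommand{\Mc}{\mathfrak M}
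\newcommand{\hh}{\mathfrak h}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{Attractors for a fluid--plate model with longitudinal deformations and a feedback force of arbitrarily fast growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the 3D Stokes equations coupled, along a flat part of the boundary, with an undamped nonlinear plate that moves in its own plane. Chueshov proved that this system has a finite-dimensional global attractor if the potential $\Phi$ of the plate force is dissipative and has a polynomially bounded Hessian. We remove every upper bound on $\Phi$ and its derivatives. The one-sided bound $\nabla^2\Phi(y)\ge -C\exp(C|y|^q)$ suffices, where $q$ may exceed the Trudinger--Moser exponent $2$. We obtain global well-posedness, and global and exponential attractors that are finite-dimensional and attracting in the graph norm of the generator. We also show that the linear semigroup is analytic, which answers a question of Chueshov. The main step is a pointwise bound for the displacement, derived from local energy estimates.
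\end{abstract}

\section{Introduction}
This paper concerns a viscous incompressible fluid in a container whose flat lid is a thin elastic plate. The plate moves only in its own plane and is driven by the shear stress of the fluid. Linear models of this type, with Kelvin--Voigt damping in the plate, were studied by Grobbelaar-Van Dalsen \cite{Gro}. The nonlinear model without mechanical damping is due to Chueshov \cite{Chu}.

The equations are as follows. Let $\cO\subset\{x\in\R^3:x_3<0\}$ be a bounded Lipschitz domain. Let $\Om\subset\{x_3=0\}$ be a planar domain with $C^2$ boundary which is a relatively open part of $\partial\cO$, and put $S=\partial\cO\setminus\Om$. The fluid velocity $v$, the pressure $p$ and the displacement $u=(u^1;u^2)$ satisfy
\begin{gather}
v_t-\nu\Delta v+\nabla p=G,\quad \di v=0\quad\text{in }\cO,\label{eq1}\\
v=0\ \text{ on }S,\qquad v=(u_t;0)\ \text{ on }\Om,\label{eq2}\\
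u_{tt}-\Delta u-\la\nabla\di u+\nu(v^1_{x_3};v^2_{x_3})+f(u)=0\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\label{eq3}\\
(v;u;u_t)|_{t=0}=U_0=(v_0;u_0;u_1).\label{eq4}
\end{gather}
Here $\nu>0$, $\la\ge0$, the force $G\in[L^2(\cO)]^3$ does not depend on time, and $f=\nabla\Phi$ with $0\le\Phi\in C^2(\R^2)$.

The main theorem of \cite{Chu} assumes that
\begin{equation}\label{old1}
|\nabla^2\Phi(y)|\le C(1+|y|^{N})\quad\text{for some }N,
\end{equation}
and that for every $\delta>0$ there are $c_1>0$ and $c_2\ge 0$ with
\begin{equation}\label{old2}
y\cdot f(y)\ge c_1\Phi(y)-\delta|y|^2-c_2 .
\end{equation}
It gives a compact global attractor of finite fractal dimension in the energy space, bounded in the domain of the linear generator. Whether the linear semigroup is analytic is left open there. Later work treats transversal displacements \cite{CR1} and full von Karman models \cite{CR2,Ryz}. Badra and Takahashi \cite{BT} proved analyticity for a different system, in which a 2D Stokes flow is coupled with a 1D wave equation. We know of no result on \eqref{eq1}--\eqref{eq4} that goes beyond \eqref{old1}.

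At high frequencies the fluid acts on the plate much like the damping $(-\Delta)^{1/2}u_t$, so it is natural to compare with scalar wave equations with damping $(-\Delta)^\vartheta u_t$. In three dimensions, Kalantarov and Zelik \cite{KZ} allow any polynomial growth when $\vartheta\ge3/4$, and Savostianov and Zelik \cite{SZ} treat the energy-critical growth when $\vartheta=1/2$. In two dimensions the critical growth is $e^{\alpha|y|^2}$. There Khanmamedov \cite{Kha} constructed an attractor for $\vartheta=1$ and sources of growth $e^{|y|^q}$, $q<2$. We borrow from him the use of $H^1_0\cap L^\infty$ as the space of displacements. Struwe \cite{Str} proved global regularity for the undamped equation in the plane with the nonlinearity $ue^{u^2}$.

Our main result is Theorem~\ref{th:main}. In particular, it shows that under \eqref{old2} condition \eqref{old1} can be replaced by
\begin{equation}\label{onesided}
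\nabla^2\Phi(y)\ge -C\exp(C|y|^q)\,I\qquad\text{with }0<q<q_* .
\end{equation}
Here $q_*>2$ depends only on $\nu$, $\la$ and $c_1$. Thus $\Phi$ may grow arbitrarily fast, and even the negative part of its Hessian may be supercritical. The hypotheses actually used, \eqref{H1} and \eqref{H2} below, are weaker and involve no second derivatives. The conclusion is also stronger than in \cite{Chu}: we obtain an exponential attractor, and both the dimension and the attraction are measured in the graph norm of the generator. Condition \eqref{old2} is relaxed as well. Under \eqref{H1} and \eqref{H2}, the attractor exists exactly when the equilibria form a bounded set.

The main task is to bound $u$ in $L^\infty$. No maximum principle is available for the Lam\'e--Stokes system. We adapt instead Widman's hole-filling method \cite{Wid} to a quantity made of the local plate energy, the local dissipation and half a time derivative of $v$. The last ingredient controls the effect of the pressure. The method is applied twice. The first application shows that averages of $u$ at scale $r$ are $O(|\log r|^{1/q_*})$, which improves on the bound $O(|\log r|^{1/2})$ given by the energy. The second uses this gain to show that the local energy decays like a power of $r$.

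Section~\ref{sec:pre} contains some facts on solenoidal fields and the proof of analyticity. The pointwise bound and well-posedness are proved in Section~\ref{sec:wp}. The attractors are constructed in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:pre}
We write $\|\cdot\|_E$ for the $L^2$ norm on a set $E$, and omit $E$ when it is $\cO$ or $\Om$. Spaces are complexified when necessary. Let $d(x')=\dist(x',\partial\Om)$ for $x'\in\Om$. Nearby points of a Lipschitz boundary can be joined within it by a path of length comparable to their distance. Hence $\dist(x_0,S)\ge c_*d(x_0)$ on $\Om$ for some $c_*\in(0,1)$, and so
\begin{equation}\label{geom}
\{x:|x-x_0|<c_*d(x_0),\ x_3<0\}\subset\cO\qquad\text{for all }x_0\in\Om .
\end{equation}

\subsection{Solenoidal fields}
Put $Y=[L^2(\Om)]^2$, $W=[H^1_0(\Om)]^2$ and
\begin{align*}
X&=\{v\in[L^2(\cO)]^3:\di v=0,\ v\cdot n=0\text{ on }\partial\cO\},\\
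V&=\{v\in X\cap[H^1(\cO)]^3:v=0\text{ on }S\}.
\end{align*}
For $v\in V$ let $\ga v=(v^1;v^2)|_\Om$, and set $V_0=\ker\ga$, $V_1=\{v\in V:\ga v\in W\}$. The space $V_0$ is dense in $X$. After changing the pressure we may assume $G\in X$.

Let $A$ be the positive self-adjoint operator in $Y$ defined by the form
\[
a(u,\psi)=(\nabla u,\nabla\psi)+\la(\di u,\di\psi),\qquad u,\psi\in W.
\]
Its domain lies in $H^2$, so $\cD(A^{5/8})\subset[H^{5/4}(\Om)]^2\subset [C(\overline\Om)]^2$. Since $\cD(A^{1/4})=[H^{1/2}_{00}(\Om)]^2$, the trace theorem gives
\begin{equation}\label{trace}
\|A^{1/4}\ga v\|\le C\|\nabla v\|,\qquad v\in V.
\end{equation}

We use the Bogovski\u\i\ operator of a bounded Lipschitz domain $\cU$ (see \cite[Theorem 10.11]{FN}). This is a linear map $\cB_\cU$ from the functions in $L^2(\cU)$ with zero mean into $[H^1_0(\cU)]^3$ such that
\begin{equation}\label{bog}
\di\cB_\cU g=g,\qquad\|\nabla\cB_\cU g\|_\cU\le C\|g\|_\cU,\qquad\|\cB_\cU\di F\|_\cU\le C\|F\|_\cU .
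\end{equation}
The last bound holds for $F\in[H^1(\cU)]^3$ with $F\cdot n=0$ on $\partial\cU$. The constants are unchanged when $\cU$ is dilated.

\begin{proposition}\label{pr:sol}
{\bf(1)} Let $\cU$ be a bounded Lipschitz domain, and let $v\in[H^1(\cU)]^3$ be solenoidal with $v\cdot n=0$ on $\partial\cU$. For each $\eps>0$ there is a solenoidal $\phi_\eps\in[H^1_0(\cU)]^3$ with
\begin{equation}\label{approx}
\|v-\phi_\eps\|_\cU^2\le C\eps\|v\|_\cU\|\nabla v\|_\cU,\qquad
\|\nabla\phi_\eps\|_\cU^2\le C\|\nabla v\|_\cU^2+C\eps^{-1}\|v\|_\cU\|\nabla v\|_\cU .
\end{equation}
In particular, there is a solenoidal $\phi\in[H^1_0(\cU)]^3$ with
\begin{equation}\label{half}
\re(v,\phi)_\cU\ge\tfrac12\|v\|_\cU^2,\qquad\|\phi\|_\cU\le2\|v\|_\cU,\qquad\|\nabla\phi\|_\cU\le C\|\nabla v\|_\cU .
\end{equation}
The constants are unchanged when $\cU$ is dilated.

{\bf(2)} If $\tau\in\R$, $v\in V$, $g\in X$ and $i\tau(v,\phi)+\nu(\nabla v,\nabla\phi)=(g,\phi)$ for all $\phi\in V_0$, then
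\begin{equation}\label{hidden}
|\tau|\,\|v\|^2\le C\big(\|\nabla v\|^2+\|g\|\,\|v\|\big).
\end{equation}

{\bf(3)} For each $\psi\in W$ there is $\phi\in V_1$ with
\begin{equation}\label{lift}
\ga\phi=\psi,\qquad\|\phi\|\le C\|\psi\|,\qquad\|\nabla\phi\|^2\le C\|\psi\|\,\|\nabla\psi\| .
\end{equation}
\end{proposition}

\begin{proof}
{\bf1.} The field $v$ has zero mean, so $\|v\|_\cU\le C\|\nabla v\|_\cU$. The integral of $|v|^2$ over the strip $\{\dist(x,\partial\cU)<\eps\}$ is therefore at most
$C\eps\||v|^2\|_{W^{1,1}(\cU)}\le C\eps\|v\|_\cU\|\nabla v\|_\cU$.
Let $\theta_\eps=(1-\dist(x,\partial\cU)/\eps)_+$ and
\[
\phi_\eps=v-\theta_\eps v+\cB_\cU\di(\theta_\eps v).
\]
Then \eqref{approx} follows from \eqref{bog}. If $v\neq0$ and $\eps=c\|v\|_\cU/\|\nabla v\|_\cU$ with $c$ small, then $\|v-\phi_\eps\|_\cU\le\frac12\|v\|_\cU$, and \eqref{half} follows.

{\bf2.} Use the test function from \eqref{half} with $\cU=\cO$.

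{\bf3.} Let $\eps=\|\psi\|/\|\nabla\psi\|\le C$ and $h(x')=\min\{\eps,c_*d(x')\}$. Define
$F(x)=(1-|x_3|/h(x'))_+\,(\psi(x');0)$ for $x'\in\Om$, and $F=0$ elsewhere in $\cO$. Then $\|F\|^2\le\eps\|\psi\|^2$. By Hardy's inequality $\|\psi/d\|\le C\|\nabla\psi\|$,
\[
\|\nabla F\|^2\le C\eps\|\nabla\psi\|^2+C\int_\Om\frac{|\psi|^2}{h}\le C\|\psi\|\,\|\nabla\psi\| .
\]
By \eqref{geom} and approximation of $\psi$ by compactly supported functions, $F\in[H^1(\cO)]^3$ and $F=0$ on $S$. Take $\phi=F-\cB_\cO\di F$.
\end{proof}

\subsection{Abstract form of the problem and analyticity}
The energy space is $\cH=X\times W\times Y$, with $\|U\|_\cH^2=\|v\|^2+a(u,u)+\|w\|^2$ for $U=(v;u;w)$. We also use
\[
\cH_\infty=\{U\in\cH:u\in [L^\infty(\Om)]^2\},\qquad\|U\|_{\cH_\infty}=\|U\|_\cH+\|u\|_{L^\infty}.
\]
Let $\cD(\cA)$ consist of those $U\in V_1\times W\times W$ with $\ga v=w$ for which some $(g;h)\in X\times Y$ satisfies
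\begin{equation}\label{defA}
\nu(\nabla v,\nabla\phi)+a(u,\ga\phi)=(g,\phi)+(h,\ga\phi)\qquad\text{for all }\phi\in V_1 .
\end{equation}
We then put $\cA U=(g;-w;h)$. The pair $(g;h)$ is unique, because $V_0$ is dense in $X$ and $\ga V_1=W$. This is the variational form of the operator in \cite{Chu}. Problem \eqref{eq1}--\eqref{eq4} becomes
\begin{equation}\label{abs}
U_t+\cA U=\cF(U),\qquad U(0)=U_0,\qquad\cF(U)=(G;0;-f(u)).
\end{equation}

\begin{proposition}\label{pr:lin}
The operator $\cA$ has a compact inverse, and $-\cA$ generates an analytic, exponentially stable semigroup of contractions in $\cH$. Moreover,
\begin{equation}\label{interp}
\|u\|_{H^{5/4}}\le C\|U\|_\cH^{3/4}\|\cA U\|_\cH^{1/4},\qquad U\in\cD(\cA),
\end{equation}
and the displacement component $u(t)$ of $e^{-t\cA}U_0$ satisfies
\begin{equation}\label{linsup}
\|u(t)\|_{L^\infty}\le\|u_0\|_{L^\infty}+C\|U_0\|_\cH,\qquad t\ge0 .
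\end{equation}
\end{proposition}

\begin{proof}
{\bf1.} Taking $\phi=v$ in \eqref{defA} gives $\re(\cA U,U)_\cH=\nu\|\nabla v\|^2$. Let $(g;-w;h)\in\cH$ be given. By \eqref{lift} and the Lax--Milgram lemma, there is a unique $v\in V_1$ with $\ga v=w$ that satisfies \eqref{defA} for $\phi\in V_0$. The expression $(g,\phi)+(h,\ga\phi)-\nu(\nabla v,\nabla\phi)$ then depends only on $\ga\phi$, and it is a bounded functional on $W$. This determines $u$. Hence $\cA$ is boundedly invertible and maximal accretive.

To prove \eqref{interp}, let $\|U\|_\cH=1$ and $\|\cA U\|_\cH=N$, so that $\|\nabla v\|\le CN^{1/2}$. Let $u_j$ be the spectral component of $u$ on which $2^j\le A^{1/2}<2^{j+1}$. Test \eqref{defA} with the extension \eqref{lift} of $u_j$. Since also $\|A^{1/2}u_j\|\le1$, we obtain
\[
\|A^{1/2}u_j\|\le C\min\{1,(2^{-j}N)^{1/2}\}.
\]
Summation gives $\|A^{5/8}u\|\le CN^{1/4}$, which is \eqref{interp}. Thus $\cD(\cA)$ is continuously embedded in $V\times[H^{5/4}(\Om)]^2\times W$, and compactly embedded in $\cH_\infty$.

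{\bf2.} The mechanism behind analyticity is that of square-root damping \cite{CT}. Let $\tau\in\R\setminus\{0\}$ and $(i\tau+\cA)U=F=(g;h_0;h_1)$. This means that $w=i\tau u-h_0$ and
\begin{equation}\label{res}
i\tau(v,\phi)+i\tau(w,\ga\phi)+\nu(\nabla v,\nabla\phi)+a(u,\ga\phi)=(g,\phi)+(h_1,\ga\phi),\qquad\phi\in V_1 .
\end{equation}
Put $\Lambda=\|F\|_\cH\|U\|_\cH$. Then $\nu\|\nabla v\|^2\le\Lambda$, and $|\tau|\|v\|^2\le C\Lambda$ by \eqref{hidden}. Let $z$ be the spectral component of $w$ on which $A\le\tau^2/2$. By \eqref{trace},
\[
|\tau|\,\|w-z\|^2\le C\|A^{1/4}w\|^2\le C\Lambda .
\]
Now test \eqref{res} with the extension \eqref{lift} of $z$. It satisfies $\|\phi\|\le C\|z\|$ and $\|\nabla\phi\|\le C|\tau|^{1/2}\|z\|$. Since
\[
|a(u,z)|=|\tau|^{-1}|a(z,z)+a(h_0,z)|\le\tfrac12|\tau|\,\|z\|^2+\Lambda,
\]
we get $|\tau|\|z\|^2\le C\Lambda^{1/2}|\tau|^{1/2}\|z\|+C\Lambda$. Hence $|\tau|\|w\|^2\le C\Lambda$. Finally, the choice $\phi=v$ in \eqref{res} gives $|\tau|\,a(u,u)\le C\Lambda$. Altogether,
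\[
|\tau|\,\|U\|_\cH\le C\|F\|_\cH .
\]
The resolvent is compact, so the imaginary axis lies in the resolvent set. For a contraction semigroup, this fact and the last bound imply analyticity and exponential stability \cite[Theorems 1.3.2 and 1.3.3]{LZ}.

{\bf3.} By \eqref{interp} and analyticity, $\|u(t)\|_{H^{5/4}}\le Ct^{-1/4}\|U_0\|_\cH$. This proves \eqref{linsup} for $t\ge1$. For $0<t<1$, extend $u_0$ by zero and let $J_tu_0$ be its mollification at scale $t$. Then $\|J_tu_0\|_{L^\infty}\le\|u_0\|_{L^\infty}$. As $\|u(t)-u_0\|\le t\|U_0\|_\cH$, the function $z=u(t)-J_tu_0$ satisfies
\[
\|z\|\le Ct\|U_0\|_\cH,\qquad\|z\|_{H^{5/4}}\le Ct^{-1/4}\|U_0\|_\cH .
\]
Agmon's inequality $\|z\|_{L^\infty}\le C\|z\|^{1/5}\|z\|_{H^{5/4}}^{4/5}$ completes the proof.
\end{proof}

We give $\cD(\cA)$ the norm $\|\cA U\|_\cH$. If $F\in C^{1/2}([0,t];\cH)$, the mild solution of $U_t+\cA U=F$ is classical for positive times \cite[Section 4.3]{Paz}, and
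\begin{equation}\label{smooth}
\|\cA U(t)\|_\cH\le C\big(t^{-1}\|U(0)\|_\cH+\|F\|_{C^{1/2}([0,t];\cH)}\big),\qquad0<t\le1 .
\end{equation}

\section{Well-posedness}\label{sec:wp}
We impose two conditions on the nonnegative potential $\Phi\in C^2(\R^2)$.
\begin{itemize}
\item There is $\kappa\in(0,1]$ such that
\begin{equation}\label{H1}
\kappa\Phi(y)\le y\cdot f(y)+K(y),\qquad y\in\R^2 .
\end{equation}
Here $K\ge0$ is a nondecreasing function of $|y|$, and $K(y)\le C_\eps e^{\eps|y|^2}$ for every $\eps>0$.
\item There are $\kappa_1\in(0,1]$ and $q,C>0$ such that
\begin{equation}\label{H2}
\kappa_1\Phi(y)\le(y-\beta)\cdot f(y)+C\Phi(\beta)+C\exp\big(C(|y|+|\beta|)^q\big),\qquad y,\beta\in\R^2 .
\end{equation}
\end{itemize}
Condition \eqref{H1} follows from either of \eqref{old1} and \eqref{old2}. By Trudinger's inequality \cite{Tru}, $K(u)$ is bounded in $L^2(\Om)$ when $u$ is bounded in $W$. Condition \eqref{H2} holds in each of the following cases, and for sums of such potentials.
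\begin{enumerate}
\item[(a)] $\Phi$ satisfies the lower bound in \eqref{onesided}. This follows from Taylor's formula. If $q<2$, then \eqref{H1} holds as well, by taking $\beta=0$.
\item[(b)] $|f(y)|\le C\exp(C|y|^q)$, with no condition on the Hessian.
\item[(c)] $\Phi=\psi(\Psi)$, where $\Psi\ge0$ is convex, $\psi(0)=0$ and $0<c\le\psi'\le C$. Indeed, $(y-\beta)\cdot f(y)\ge c\Psi(y)-C\Psi(\beta)$, which also gives \eqref{old2}. An example is $\Phi=2\Psi+\sin\Psi$ with $\Psi=\exp\exp|y|^2$.
\end{enumerate}

The energy is $\cE(U)=\frac12\|U\|_\cH^2+\int_\Om\Phi(u)$. Let $v_G\in V_0$ solve $\nu(\nabla v_G,\nabla\phi)=(G,\phi)$ for $\phi\in V_0$. By \eqref{lift}, the formula $\ell(\ga\phi)=(G,\phi)-\nu(\nabla v_G,\nabla\phi)$, $\phi\in V_1$, defines a functional $\ell\in W'$. We set
\[
\cL(U)=\cE(v-v_G;u;w)-\ell(u),\qquad\text{so that}\qquad\tfrac12\cE-C\le\cL\le2\cE+C .
\]

\begin{definition}
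A \emph{solution} on $[0,T]$ is a function $U\in C([0,T];\cH)$ that is bounded in $\cH_\infty$ and satisfies
\begin{equation}\label{mild}
U(t)=e^{-t\cA}U_0+\int_0^te^{-(t-s)\cA}\cF(U(s))\,ds .
\end{equation}
A \emph{generalized solution} is a function $U\in C([0,\infty);\cH)$ that is a solution on every interval $[t_0,T]\subset(0,\infty)$ and satisfies $\cL(U(t))\le\cL(U(0))<\infty$.
\end{definition}

\begin{theorem}\label{th:wp}
There is $q_*=q_*(\nu,\la,\kappa)>2$ such that the following statements hold if \eqref{H1} and \eqref{H2} are satisfied with $q<q_*$.
\begin{itemize}
\item For every $U_0\in\cH_\infty$ there is a unique solution $U(t)=S_tU_0$, defined for all $t\ge0$. Orbits of bounded sets of $\cH_\infty$ are bounded in $\cH_\infty$. On such sets $S_t$ is Lipschitz in the norms of both $\cH$ and $\cH_\infty$, uniformly for bounded $t$.
\item For every $U_0\in\cH$ with $\cE(U_0)<\infty$ there is a generalized solution. It is unique if $|\nabla^2\Phi(y)|\le Ce^{C|y|^2}$.
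\item Every generalized solution with $\cE(U(0))\le R$ satisfies
\begin{equation}\label{apriori}
\|u(t)\|_{L^\infty}+\|\cA U(t)\|_\cH+\|U_t(t)\|_\cH\le C(R,t_0),\qquad t\ge t_0>0 .
\end{equation}
\end{itemize}
\end{theorem}

The rest of this section is devoted to the proof.

\subsection{Local solutions}
The map $\cF$ is bounded and Lipschitz in $\cH$ on each set $\{\|u\|_{L^\infty}\le N\}$, and its displacement component is zero. By \eqref{linsup}, the right-hand side of \eqref{mild} is a contraction of the closed set
\[
\{U\in C([0,T];\cH):\ \|u(t)\|_{L^\infty}\le N\text{ for all }t\}
\]
if $N$ is large and $T$ is small, both depending only on $\|U_0\|_{\cH_\infty}$. So a unique local solution exists, and it continues as long as it stays bounded in $\cH_\infty$.

Since $u\in C^1([0,T];Y)$, the function $\cF(U(t))$ is Lipschitz in $t$. Hence $U\in C^1((0,T];\cH)\cap C((0,T];\cD(\cA))$. For $t>0$ we have $\ga v=u_t$ and
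\begin{equation}\label{weak}
(v_t,\phi)+\nu(\nabla v,\nabla\phi)+(u_{tt}+f(u),\ga\phi)+a(u,\ga\phi)=(G,\phi),\qquad\phi\in V_1 .
\end{equation}
The choice $\phi=v-v_G$ gives
\begin{equation}\label{lyap}
\frac{d}{dt}\cL(U)=-\nu\|\nabla(v-v_G)\|^2 .
\end{equation}
If $\cE(U_0)\le R$, it follows that $\cE(U(t))\le C_R$, and that the integral of $\|\nabla v\|^2$ over any time interval of length at most $2$ is bounded by $C_R$.

\subsection{A hole-filling inequality}\label{sec:hole}
Fix a solution on $[0,T]$ with $\cE(U_0)\le R$ and a point $x_0\in\Om$. Put
\begin{equation}\label{rho}
\rho=\min\{c_*d(x_0),\,T/3,\,1\}.
\end{equation}
Translate $(T,x_0)$ to $(0,0)$ and write
\[
I_r=(-r,r),\qquad B_r=\{|x|<r,\ x_3<0\},\qquad D_r=\{|x|<r,\ x_3=0\}.
\]
By \eqref{geom}, $\cO\cap\{|x|<\rho\}=B_\rho$ and $D_\rho\subset\Om$.

We continue the fluid velocity to $t>0$ as a Stokes flow with rigid walls:
\[
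v(t)=v_G+e^{-tA_0}(v(0)-v_G).
\]
Here $A_0$ is the self-adjoint operator in $X$ defined by the form $\nu(\nabla\cdot,\nabla\cdot)$ on $V_0$. Splitting $v(0)-v_G$ by \eqref{approx} with $\eps=t^{1/2}$ shows that $\|v_t\|=O(t^{-3/4})$ as $t\downarrow0$. Thus $v\in W^{1,1}(I_{2\rho};X)$. Moreover,
\begin{gather}
(v_t,\phi)+\nu(\nabla v,\nabla\phi)=(G,\phi),\qquad\phi\in V_0,\quad t\in I_{2\rho}\setminus\{0\},\label{stokes}\\
\sup_{I_{2\rho}}\|v\|^2+\int_{I_{2\rho}}\|\nabla v\|^2dt\le C_R .\notag
\end{gather}
By the inequalities of Hardy and Trudinger, there is $\Gamma=\Gamma_R>0$, independent of $T$ and $x_0$, with
\begin{equation}\label{Gamma}
\|G\|^2+\sup_{I_\rho}\|v\|^2+\int_{I_\rho}\!\int_\cO\frac{|v|^2}{|x|^2}+\sup_{-\rho\le t\le0}\|K(u(t))\|\le\Gamma .
\end{equation}

Introduce the densities
\[
e=\tfrac12\big(|u_t|^2+|\nabla u|^2+\la(\di u)^2\big)+\Phi(u),\qquad
\hh(t,x)=\int_{I_\rho}\frac{|v(t,x)-v(s,x)|^2}{|t-s|^2}\,ds ,
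\]
the first one for $t\le0$ only. Our basic quantity is
\[
M(r)=\int_{D_r}e(0)+\int_{I_r}\!\int_{B_r}\Big(|\nabla v|^2+\frac{|v|^2}{|x|^2}+\hh\Big)+\Gamma r,\qquad0<r\le\rho .
\]
We also use the seminorm
\[
[z]_E^2=\int_\R\!\int_\R\frac{\|z(t)-z(s)\|_E^2}{|t-s|^2}\,ds\,dt=c\int_\R|\tau|\,\|\hat z(\tau)\|_E^2\,d\tau ,
\]
where the hat denotes the Fourier transform in time.

Let $\xi\in C_0^\infty(I_{2\rho})$ equal $1$ on $I_\rho$, with $|\xi'|\le C/\rho$. Then $\xi v$ solves \eqref{stokes} on $\R$ with $G$ replaced by $g=\xi'v+\xi G$. In $L^2(\R;X)$ the norms of $g$ and $\xi v$ are at most $C_R\rho^{-1/2}$ and $C_R\rho^{1/2}$. Applying \eqref{hidden} at each frequency, we get $[\xi v]_\cO^2\le C_R$. Therefore
\begin{equation}\label{M0}
M(\rho)\le C_R .
\end{equation}

For $0<r\le\rho/4$ put
\[
\mu=\mu(r)=M(4r)-M(r/2),
\]
and let $b=b(r)$ be the mean of $u(0)$ over the circle $\partial D_{4r}$. Let $\delta=1/(2+4\la)$.

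\begin{proposition}\label{pr:hole}
Let $Z\in C^1(\R^2;\R^2)$ satisfy $|DZ-I|\le\delta$ in the operator norm, and let $Z(\beta)=0$. Suppose that for some $\kappa'\in(0,1]$ and $H\ge0$,
\begin{equation}\label{Zcond}
f(y)\cdot Z(y)\ge\kappa'\Phi(y)-K(y)-H,\qquad y\in\R^2 .
\end{equation}
Then
\begin{equation}\label{hole}
M(4r)\le C\big(\mu+|b-\beta|\sqrt\mu+r^2H\big),
\end{equation}
where $C$ depends only on $\nu$, $\la$ and $\kappa'$.
\end{proposition}

\begin{proof}
In this proof the constants in $\lesssim$ and $O(\cdot)$ depend only on $\nu$ and $\la$. Put
\[
\Sigma=B_{4r}\setminus\overline{B_{r/2}},\qquad\sigma=D_{4r}\setminus\overline{D_{r/2}},\qquad J=(-3r,-2r).
\]
Then $\Gamma r\le\mu$ and $\int_\sigma e(0)\le\mu$. The integral of $|\nabla v|^2+r^{-2}|v|^2+\hh$ over each of the sets $I_{4r}\times\Sigma$ and $J\times B_{4r}$ is $O(\mu)$. The scaled trace inequalities in $\Sigma$ and $B_{4r}$ give
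\begin{equation}\label{tr}
\int_{-4r}^0\|u_t\|_\sigma^2\,dt+\int_J\|u_t\|_{D_{4r}}^2dt\lesssim r\mu,\qquad\int_{-4r}^0\|u_t\|_{D_{4r}}^2dt\lesssim rM(4r).
\end{equation}

We use four cutoffs with values in $[0,1]$, all obtained by rescaling fixed profiles.
\begin{itemize}
\item $\chi(x)=\chi_0(|x|/r)$ is smooth, equals $1$ for $|x|\le r$ and vanishes for $|x|\ge2r$.
\item $\tilde\chi(x)$ is smooth, equals $1$ for $r\le|x|\le2r$ and is supported in $r/2<|x|<4r$.
\item $\eta(t)$ is smooth, equals $1$ on $I_{2r}$, vanishes outside $I_{3r}$ and is nondecreasing for $t<0$.
\item $\tilde\eta(t)=(1-|t|/(4r))_+$.
\end{itemize}
Below $(\zeta,\xi)$ stands for either $(\chi,\eta)$ or $(\tilde\chi,\tilde\eta)$. Since $|\xi'|\lesssim1/r$ and $\xi=0$ outside $I_{4r}$,
\begin{equation}\label{shell}
[\xi v]_\Sigma^2\lesssim\int_{I_{4r}}\!\int_\Sigma\big(\hh+r^{-1}|v|^2\big)\lesssim\mu .
\end{equation}
For $\phi\in X$ the function $\phi\cdot\nabla\zeta^2$ vanishes outside $\Sigma$ and has zero mean. Define
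\[
\cC\phi=\cB_\Sigma(\phi\cdot\nabla\zeta^2),\qquad\cM\phi=\zeta^2\phi-\cC\phi,
\]
with $\cC\phi$ extended by zero. Then $\cM$ maps $V$ into $V$, $\ga\cM\phi=\zeta^2\ga\phi$, and
\begin{equation}\label{corr}
\|\cC\phi\|+r\|\nabla\cC\phi\|\lesssim\|\phi\|_\Sigma .
\end{equation}

\emph{Step 1: local energy balance.} Let
\[
j(t)=(v_t,\cM v)+\nu(\nabla v,\nabla\cM v)-(G,\cM v).
\]
We claim that
\begin{equation}\label{fluid}
\int_\R\xi^2j\,dt=\nu\int_\R\xi^2\|\zeta\nabla v\|^2dt+O(\mu).
\end{equation}
By \eqref{corr}, the viscous term differs from $\nu\|\zeta\nabla v\|^2$ by $O(r^{-1}\|v\|_\Sigma\|\nabla v\|_\Sigma)$, which integrates to $O(\mu)$. The term with $G$ contributes $O(\Gamma r)$. Finally,
\[
\int_\R\xi^2(v_t,\cM v)\,dt=-\int_\R\xi\xi'\big(\|\zeta v\|^2-(v,\cC v)\big)dt-\int_\R\big((\xi v)_t,\cC(\xi v)\big)dt .
\]
The first integral on the right is $O(r^{-1}\int_{I_{4r}}\|v\|_{B_{4r}}^2dt)=O(\Gamma r)$ by \eqref{Gamma}. The second is $O([\xi v]_\Sigma^2)$ by \eqref{corr} and Plancherel's theorem. The use of this theorem is justified by mollification in time, as $\xi v\in W^{1,1}(\R;X)$. Now \eqref{shell} proves \eqref{fluid}.

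For $t>0$ we have $\cM v\in V_0$, so $j(t)=0$. For $t<0$, equation \eqref{weak} with $\phi=\cM v$ gives
\[
j(t)=-\frac d{dt}\int_\Om\zeta^2e+O\Big(\int_\Om\zeta|\nabla\zeta||\nabla u||u_t|\Big).
\]
Since $\xi(0)=1$, we arrive at
\begin{multline}\label{balance}
\int_\Om\zeta^2e(0)+\nu\int_\R\xi^2\|\zeta\nabla v\|^2dt-\int_{-4r}^0\!\int_\Om(\xi^2)'\zeta^2e\\
=O\Big(\mu+\int_{-4r}^0\!\int_\Om\xi^2\zeta|\nabla\zeta||\nabla u||u_t|\Big).
\end{multline}

Take first $(\zeta,\xi)=(\tilde\chi,\tilde\eta)$. The first two terms in \eqref{balance} are then $O(\mu)$, and $(\tilde\eta^2)'\ge\tilde\eta^2/(2r)$ for $t<0$. By \eqref{tr}, the number $\tilde P=r^{-1}\int_{-4r}^0\int_\Om\tilde\eta^2\tilde\chi^2e$ satisfies $\tilde P\lesssim\mu+(\mu\tilde P)^{1/2}$. Hence $\tilde P\lesssim\mu$, and so
\begin{equation}\label{annulus}
\int_{-3r}^0\int_{D_{2r}\setminus D_r}e\lesssim r\mu .
\end{equation}

Next take $(\zeta,\xi)=(\chi,\eta)$. The right-hand side of \eqref{balance} is $O(\mu)$ by \eqref{tr} and \eqref{annulus}. Let $\theta$ be the restriction of $(\eta^2)'$ to $J$. It vanishes at the ends of $J$, and
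$0\le\theta\lesssim r^{-1}$, $|\theta'|\lesssim r^{-2}$, $\int_J\theta=1$. We obtain
\[
\int_\Om\chi^2e(0)+\int_{I_{2r}}\|\chi\nabla v\|^2dt\lesssim\mu+P,\qquad\text{where }P=\int_J\!\int_\Om\theta\chi^2e .
\]
Applying Hardy's inequality in the half-space to $\chi v$, we conclude that
\begin{equation}\label{inner}
\int_{D_{4r}}e(0)+\int_{I_{4r}}\!\int_{B_{4r}}\Big(|\nabla v|^2+\frac{|v|^2}{|x|^2}\Big)\lesssim\mu+P .
\end{equation}

\emph{Step 2: the half derivative.} Keep $\zeta=\chi$. Let $g=\eta'v+\eta G$ and $z=\widehat{\eta v}(\tau)\in V$. By \eqref{stokes},
\begin{equation}\label{freq}
i\tau(z,\phi)+\nu(\nabla z,\nabla\phi)=(\hat g,\phi),\qquad\phi\in V_0 .
\end{equation}
Apply \eqref{half} to $\cM z$ in the domain $B_{4r}$, and extend the resulting field $\phi$ by zero. Then $\phi$ and $\cM\phi$ lie in $V_0$. The identity
\[
(\cM z,\phi)=(z,\cM\phi)+(z,\cC\phi)-(\cC z,\phi),
\]
together with \eqref{half} and \eqref{corr}, gives $\|\cM z\|^2\lesssim|(z,\cM\phi)|+\|z\|_\Sigma^2$. Also,
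\[
r^{-1}\|\cM\phi\|+\|\nabla\cM\phi\|\lesssim\|\nabla\phi\|\lesssim\|\nabla z\|_{B_{4r}}+r^{-1}\|z\|_{B_{4r}} .
\]
Test \eqref{freq} with $\cM\phi$. Since $\cM z=z$ in $B_{r/2}$, we get
\[
|\tau|\,\|z\|_{B_{r/2}}^2\lesssim|\tau|\,\|z\|_\Sigma^2+\|\nabla z\|_{B_{4r}}^2+r^{-2}\|z\|_{B_{4r}}^2+r^2\|\hat g\|^2 .
\]
Integrate in $\tau$ and use \eqref{shell}, \eqref{inner} and $r^2\int\|g\|^2dt\lesssim\Gamma r$. The result is $[\eta v]_{B_{r/2}}^2\lesssim\mu+P$. Splitting the integral that defines $\hh$ at $|s|=2r$, we find
\[
\int_{I_{r/2}}\!\int_{B_{r/2}}\hh\lesssim[\eta v]_{B_{r/2}}^2+\frac1r\int_{I_\rho}\|v\|_{B_{r/2}}^2dt\lesssim\mu+P+\Gamma r .
\]
Together with \eqref{inner}, this proves
\begin{equation}\label{MP}
M(4r)\lesssim\mu+P .
\end{equation}

\emph{Step 3: the estimate of $P$.} Put $L=\sqrt{M(4r)}+|b-\beta|$. We have $|Z(y)|\le2|y-\beta|$. Poincar\'e's inequality for $u(0)-b$ and the second bound in \eqref{tr} therefore give
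\[
\|Z(u(t))\|_{D_{4r}}\lesssim rL,\qquad-4r\le t\le0 .
\]
Define
\[
\psi=\chi^2Z(u),\qquad F=\chi_0(|x_3|/r)(\psi;0),\qquad\phi=F-\cB_{B_{4r}}\di F .
\]
Then $\phi\in V_1$ vanishes outside $B_{4r}$, and $\ga\phi=\psi$. By \eqref{bog},
\begin{gather*}
\|\psi\|+r^{-1/2}\|\phi\|\lesssim rL,\qquad\|\psi_t\|+r^{-1/2}\|\phi_t\|\lesssim\|u_t\|_{D_{4r}},\\
\|\nabla\phi\|\lesssim r^{1/2}\big(\|\chi\nabla u\|+L\big).
\end{gather*}
Insert $\theta\phi$ in \eqref{weak} and integrate over $J$. In the two inertial terms we integrate by parts in time and use \eqref{tr} and $\int_J\|v\|_{B_{4r}}^2dt\lesssim r^2\mu$. This gives
\[
\Big|\int_J\theta\,(u_{tt},\psi)\,dt\Big|+\Big|\int_J\theta\,(v_t,\phi)\,dt\Big|\lesssim\mu+L\sqrt\mu .
\]
The viscous term and the force satisfy
\[
\int_J\theta\,|(\nabla v,\nabla\phi)|\,dt\lesssim\sqrt\mu\,(\sqrt P+L),\qquad
\int_J\theta\,|(G,\phi)|\,dt\lesssim\Gamma^{1/2}r^{3/2}L\lesssim L\sqrt\mu .
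\]
The choice of $\delta$ ensures that
\[
\nabla u:\nabla Z(u)+\la\di u\,\di Z(u)\ge\tfrac12|\nabla u|^2+\la(\di u)^2 .
\]
The terms of $a(u,\psi)$ in which a derivative falls on $\chi^2$ contribute $O(L\sqrt\mu)$, by \eqref{annulus}. We also have $\int_J\theta\|\chi u_t\|^2dt\lesssim\mu$ and $\int_{D_{2r}}K(u)\lesssim\Gamma r$. Hence \eqref{Zcond} yields
\[
\kappa'P\lesssim\mu+\sqrt\mu\,(\sqrt P+L)+r^2H .
\]
Combining this with \eqref{MP} and Young's inequality, we obtain \eqref{hole}.
\end{proof}

\subsection{The pointwise bound}
\begin{proposition}\label{pr:sup}
There is $q_*=q_*(\nu,\la,\kappa)>2$ with the following property. Assume \eqref{H1} and \eqref{H2} with $q<q_*$. Let $U$ be a solution on $[0,T]$ with $\cE(U_0)\le R$, and let $x_0\in\Om$. Let $m$ be the mean of $|u(T)|$ over the disc with centre $x_0$ and radius \eqref{rho}. Then
\[
|u(T,x_0)|\le Q(R,m),
\]
where $Q$ is nondecreasing in both arguments and does not depend on $T$ or $x_0$.
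\end{proposition}

\begin{proof}
We keep the setting of Section~\ref{sec:hole} and apply Proposition~\ref{pr:hole} twice. By \eqref{H1} we may take $Z(y)=y$, $\beta=0$ and $H=0$. This gives
\begin{equation}\label{first}
M(4r)\le C_0\big(|b|+\sqrt\mu\big)\sqrt\mu,\qquad C_0=C_0(\nu,\la,\kappa).
\end{equation}

By Poincar\'e's inequality, the mean of $|u(0)-b|^2+r^2\Phi(u(0))$ over the annulus $D_{4r}\setminus D_{r/2}$ is at most $C\mu$. So some value $\beta$ of $u(0)$ satisfies
\[
|\beta-b|^2+r^2\Phi(\beta)\le C\mu .
\]
If $\beta\ne0$, choose $g\in C^1(\R^2;[0,1])$ with $g(\beta)=1$, $|\nabla g|\le\delta/|\beta|$, and $g(y)=0$ for $|y-\beta|\ge2|\beta|/\delta$. If $\beta=0$, let $g=0$. The field $Z(y)=y-g(y)\beta$ satisfies $|DZ-I|\le\delta$ and $Z(\beta)=0$, and
\[
f(y)\cdot Z(y)=g(y)\,(y-\beta)\cdot f(y)+(1-g(y))\,y\cdot f(y).
\]
On the support of $g$ we have $|y|\le C|\beta|$. Hence \eqref{H1} and \eqref{H2} give \eqref{Zcond} with $\kappa'=\min\{\kappa,\kappa_1\}$ and $H=C\Phi(\beta)+C\exp(C|\beta|^q)$. It follows that
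\begin{equation}\label{second}
M(4r)\le C_1\mu+C_1r^2\exp\big(C_1(|b|+\sqrt\mu)^q\big),
\end{equation}
where $C_1>1$ depends only on $\nu$, $\la$ and $\Phi$.

Let $r_k=8^{-k}\rho/4$, $M_k=M(4r_k)$, $b_k=b(r_k)$ and $\mu_k=\mu(r_k)=M_k-M_{k+1}$. The Cauchy--Schwarz inequality gives
\[
|b_{k+1}-b_k|^2\le\frac{\log8}{2\pi}\int_{D_{4r_k}\setminus D_{r_k/2}}|\nabla u(0)|^2\le\mu_k .
\]
Define $s_0=|b_0|+\sqrt{M_0}$ and $s_{k+1}=s_k+\sqrt{\mu_k}$. Then $|b_k|+\sqrt{\mu_k}\le s_{k+1}\le2s_k$. Below, $Q$ denotes constants that depend only on upper bounds for $R$ and $m$ and on the fixed data of the problem. By \eqref{M0} and Poincar\'e's inequality, $M_0+s_0\le Q$.

Put $\eps_*=1/(2C_0)$ and $q_*=2+\eps_*$. By \eqref{first},
\[
\log\frac{M_k}{M_{k+1}}\ge\frac{\mu_k}{M_k}\ge\frac{\sqrt{\mu_k}}{C_0s_{k+1}}\ge\eps_*\frac{s_{k+1}-s_k}{s_k}\ge\eps_*\log\frac{s_{k+1}}{s_k}.
\]
Thus $M_k\le M_0(s_0/s_k)^{\eps_*}$. Suppose $s_k>4s_0$, and let $j$ be the first index with $s_j\ge s_k/4$. Then $s_j\le s_k/2$, so
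\[
\frac{s_k^2}4\le(s_k-s_j)^2=\Big(\sum_{i=j}^{k-1}\sqrt{\mu_i}\Big)^2\le kM_j\le kM_0\Big(\frac{4s_0}{s_k}\Big)^{\eps_*}.
\]
In all cases, therefore,
\[
s_k\le Q\,(1+k)^{1/q_*}.
\]
Since $q<q_*$ and $r_k\le8^{-k}$, the last term of \eqref{second} is at most $Q\,2^{-k}$ for $r=r_k$. Hence
\[
M_{k+1}\le(1-C_1^{-1})M_k+Q\,2^{-k}.
\]
So $M_k$ decays geometrically, and $\sup_ks_k\le s_0+\sum_k\sqrt{M_k}\le Q$. The function $u(0)$ is continuous by \eqref{interp}. Therefore $|u(0,0)|=\lim|b_k|\le Q$.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:wp}}
Let $u_0^*$ be the Hardy--Littlewood maximal function of $|u_0|$, extended by zero. We estimate the mean $m$ in Proposition~\ref{pr:sup}. If $\rho=1$, then $m\le C_R$. If $\rho=c_*d(x_0)$, then $m\le C\|u(T)/d\|\le C_R$ by Hardy's inequality. If $\rho=T/3$, then $m\le C_R/T$, and also $m\le u_0^*(x_0)+C_R$ because $\|u(T)-u_0\|\le C_RT$. Hence
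\begin{equation}\label{point}
|u(t,x)|\le Q\big(R,\ C_R+\min\{C_R/t,\,u_0^*(x)\}\big)
\end{equation}
as long as the solution exists.

Together with the local theory, this gives global existence and the boundedness of orbits. The Lipschitz properties follow from \eqref{mild}, Gronwall's lemma and \eqref{linsup}. By \eqref{point}, $\cF(U(t))$ is bounded and Lipschitz on $[t_0/2,\infty)$, with constants depending on $R$ and $t_0$. So \eqref{smooth} gives \eqref{apriori} for solutions. For a generalized solution we apply this result with initial time $t_0/2$.

Now let $\cE(U_0)<\infty$. Put $u_0^n=u_0\min\{1,n/|u_0|\}$ and $U_0^n=(v_0;u_0^n;u_1)$. Then $U_0^n\to U_0$ in $\cH$. Integrating \eqref{H1} along rays gives $\Phi(u_0^n)\le\Phi(u_0)+|u_0|K(u_0)$. So $\cL(U_0^n)\to\cL(U_0)$ by dominated convergence. By \eqref{apriori}, \eqref{interp} and the Arzel\`a--Ascoli theorem, a subsequence of $U^n(t)=S_tU_0^n$ converges in $\cH_\infty$, locally uniformly in $t>0$. The limit $U$ is a solution for $t>0$, and
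\[
\cL(U(t))\le\cL(U_0),\qquad\|u(t)-u_0\|\le Ct .
\]

It remains to prove continuity at $t=0$. Let $\phi\in V_1$ be such that $\ga\phi$ vanishes on $\{u_0^*>N\}$ for some $N$. By \eqref{point}, $(f(u^n),\ga\phi)$ is bounded uniformly in $n$ and $t$. By \eqref{weak}, the functions $(v^n,\phi)+(u_t^n,\ga\phi)$ are then equicontinuous on $[0,1]$.

Such pairs $(\phi;\ga\phi)$ are dense in $X\times Y$. Indeed, all $\phi\in V_0$ are admissible. Moreover $u_0^*\in H^1(\R^2)$ by Kinnunen's theorem \cite{Kin}, so $\ga\phi$ can be any function $(1-u_0^*/N)_+\psi$ with $\psi\in[C_0^\infty(\Om)]^2$. Hence $U(t)\to U_0$ weakly in $\cH$ as $t\downarrow0$. The inequality $\cL(U(t))\le\cL(U_0)$ and Fatou's lemma for $\int_\Om\Phi(u)$ show that the convergence is strong.

Finally, suppose $|\nabla^2\Phi(y)|\le Ce^{C|y|^2}$. The elements of a compact subset of $W$ are sums of uniformly bounded functions and functions that are as small as we wish in $W$. By Trudinger's inequality, $e^{C|u|^2}$ is bounded in $L^4(\Om)$ on such a set, so $f$ is Lipschitz from it into $Y$. Thus generalized solutions satisfy \eqref{mild}, and Gronwall's lemma gives uniqueness among all solutions of \eqref{mild} in $C([0,T];\cH)$. \qed

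\section{Main result}\label{sec:main}
Let $\cN\subset\cH_\infty$ be the set of equilibria of $S_t$, and let $\la_1$ be the first eigenvalue of $A$.

\begin{theorem}\label{th:main}
Assume \eqref{H1} and \eqref{H2} with $q<q_*$, where $q_*>2$ is the number from Theorem~\ref{th:wp}. The system $(\cH_\infty,S_t)$ has a global attractor $\Ac$ if and only if $\cN$ is bounded in $\cH$. This is the case if
\begin{equation}\label{diss}
\liminf_{|y|\to\infty}\frac{y\cdot f(y)}{|y|^2}>-\la_1,
\end{equation}
and in particular under \eqref{old2}. When $\cN$ is bounded, the following statements hold.
\begin{itemize}
\item The attractor $\Ac$ is compact and has finite fractal dimension in $\cD(\cA)$. Its complete trajectories are uniformly bounded in $C(\R;\cD(\cA))\cap C^1(\R;\cH)$.
\item There is a forward invariant set $\Mc\supset\Ac$, compact and of finite fractal dimension in $\cD(\cA)$, and there is $\alpha>0$, such that every generalized solution with $\cE(U(0))\le R$ satisfies
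\begin{equation}\label{expo}
\dist_{\cD(\cA)}(U(t),\Mc)\le C_Re^{-\alpha t},\qquad t\ge1 .
\end{equation}
\item For each $R$, $\dist_{\cD(\cA)}(U(t),\Ac)\to0$ as $t\to\infty$, uniformly over these solutions.
\end{itemize}
\end{theorem}

Here a global attractor is a closed bounded set with $S_t\Ac=\Ac$ that attracts bounded sets uniformly. The fractal dimension of a compact set is $\limsup_{\eps\to0}\log n(\eps)/\log(1/\eps)$, where $n(\eps)$ is the least number of balls of radius $\eps$ that cover it. The proof uses the Lyapunov function $\cL$ and a smoothing estimate for differences of solutions.

\subsection{Dissipativity}
Let $\cV_R=\{U\in\cH_\infty:\cL(U)\le R\}$, and let $\cK_R$ be the closure of $S_1\cV_R$ in $\cH$. By \eqref{apriori}, $\cK_R$ is bounded in $\cD(\cA)$. It is therefore compact in $\cH_\infty$, the topologies of $\cH$ and $\cH_\infty$ agree on it, and $\cL$ is continuous on it. By \eqref{lyap} and Theorem~\ref{th:wp}, $S_t$ is a continuous semiflow on $\cK_R$.

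\begin{proposition}\label{pr:diss}
Condition \eqref{diss} implies that $\cN$ is bounded in $\cH$. If $\cN$ is bounded in $\cH$, then there is $R_0$ such that $\cK=\cK_{R_0+1}$ absorbs every set $\cV_R$.
\end{proposition}

\begin{proof}
By \eqref{lyap} and \eqref{weak}, an equilibrium has the form $(v_G;u;0)$ with
\[
a(u,u)+(f(u),u)=\ell(u).
\]
Under \eqref{diss}, this identity bounds $u$ in $W$. If $\cN$ is bounded in $\cH$, the same identity and \eqref{H1} bound $\int_\Om\Phi(u)$ on $\cN$. Hence $\cL\le R_0$ on $\cN$ for some $R_0$.

Let $R$ be such that $\cV_R$ is not empty. The set $\Ac_R=\bigcap_{t\ge0}S_t\cK_R$ is nonempty, compact and strictly invariant, and it attracts $\cK_R$. Let $\cL$ attain its maximum over $\Ac_R$ at $U$, and write $U=S_1U'$ with $U'\in\Ac_R$. Then $\cL(S_tU')$ is constant on $[0,1]$. By \eqref{lyap}, $v=v_G$ and $u_t=\ga v=0$ on this interval, so $U\in\cN$. Thus $\cL\le R_0$ on $\Ac_R$. By continuity of $\cL$, we have $S_t\cK_R\subset\cV_{R_0+1}$ for large $t$. Consequently $S_{t+2}\cV_R\subset\cK$ for large $t$.
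\end{proof}

\subsection{Smoothing of differences}
\begin{proposition}\label{pr:diff}
Let $U_0,U_0'\in\cK$ and $\eps=\|U_0-U_0'\|_\cH$. Then
\begin{equation}\label{diff}
\|\cA^{1/2}(S_1U_0-S_1U_0')\|_\cH\le C\eps,\qquad\|\cA(S_1U_0-S_1U_0')\|_\cH\le C\eps^{1/2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $F(t)=\cF(S_tU_0)-\cF(S_tU_0')$ for $0\le t\le1$. By Theorem~\ref{th:wp}, $\|F(t)\|_\cH\le C\eps$. The first estimate follows from \eqref{mild} and the bound $\|\cA^{1/2}e^{-t\cA}\|\le Ct^{-1/2}$. The function $F$ is also Lipschitz in $t$, uniformly over $\cK$. Hence $\|F\|_{C^{1/2}([0,1];\cH)}\le C\eps^{1/2}$, and \eqref{smooth} gives the second estimate.
\end{proof}

\subsection{Completion of the proof of Theorem~\ref{th:main}}
A global attractor contains $\cN$, so the boundedness of $\cN$ is necessary. Suppose that $\cN$ is bounded. By Proposition~\ref{pr:diss}, the compact invariant set $\Ac=\bigcap_{t\ge0}S_t\cK$ attracts every $\cV_R$ in $\cH$. By the second estimate in \eqref{diff}, it also attracts $\cV_R$ in $\cD(\cA)$, and hence in $\cH_\infty$. Every bounded subset of $\cH_\infty$ lies in some $\cV_R$, so $\Ac$ is the global attractor. Its complete trajectories are classical solutions, and they are bounded by \eqref{apriori}.

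We now use the theorem of Efendiev, Miranville and Zelik \cite{EMZ}, in the following form. Let $\cH_1$ be a Banach space compactly embedded in $\cH$, and let $\cK$ be closed in $\cH$ and bounded in $\cH_1$. Suppose that $S_1:\cK\to\cK$ is Lipschitz from the norm of $\cH$ to that of $\cH_1$. Then there is a compact set $\Mc_0\subset\cK$ of finite fractal dimension in $\cH$ such that $S_1\Mc_0\subset\Mc_0$ and $S_n\cK$ approaches $\Mc_0$ in $\cH$ exponentially fast.

By \eqref{diff}, this theorem applies with $\cH_1=\cD(\cA^{1/2})$. The map $(t,U)\mapsto S_tU$ is Lipschitz on $[0,1]\times\cK$ in the norm of $\cH$, since $U_t$ is bounded on trajectories in $\cK$. So $\Mc_1=\bigcup_{0\le t\le1}S_t\Mc_0$ is compact, forward invariant and finite-dimensional in $\cH$, and it attracts $\cK$ exponentially in $\cH$.

Put $\Mc=S_1\Mc_1$. By the second estimate in \eqref{diff}, $\Mc$ is compact in $\cD(\cA)$, its dimension there is at most twice that of $\Mc_1$ in $\cH$, and it attracts $\cK$ exponentially in $\cD(\cA)$. As $\Ac$ is invariant, $\Ac\subset\Mc$. In particular, $\Ac$ is compact and finite-dimensional in $\cD(\cA)$.

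Finally, a generalized solution with $\cE(U(0))\le R$ satisfies $U(1)\in\cV_{2R+C}$. So it enters $\cK$ within a time that depends only on $R$. Together with \eqref{apriori}, this gives \eqref{expo} and the last statement of the theorem. \qed

\begin{remark}
Suppose that $|\nabla^2\Phi(y)|\le Ce^{C|y|^2}$ and that \eqref{old2} holds. Then the generalized solutions define a semigroup on the whole energy space $\cH$. Under \eqref{old1} this is the semigroup of \cite{Chu}, and the energy is bounded on bounded subsets of $\cH$. Thus Theorem~\ref{th:main} contains the main theorem of \cite{Chu}.
\end{remark}

\begin{remark}
Two questions are not settled here. We do not know whether \eqref{H2} can be omitted, that is, whether \eqref{old2} alone suffices. Condition \eqref{H2} does not limit the size of $\Phi$, but it excludes some potentials that both grow very fast and are far from convex. It is used only to derive \eqref{second}. We also do not prove uniqueness when $u_0$ is unbounded and the Hessian has no bound of the form $Ce^{C|y|^2}$. In that case Theorem~\ref{th:main} applies to every generalized solution.
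\end{remark}

\end{document}
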